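\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bb}[1]{\llbracket #1\rrbracket}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\on}{\mathbin{\llcorner}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\inte}{int}
\renewcommand{\epsilon}{\varepsilon}

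\title{An elementary construction of the metric fundamental class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Marti's theorem on the existence and uniqueness of the metric fundamental class of a linearly locally contractible metric manifold, orientable or not, with or without boundary. The main step is an elementary proof that such a manifold is rectifiable. We use neither Bate's perturbation theorem nor isoperimetric inequalities for currents.
\end{abstract}

\maketitle

\section{Introduction}

Basso, Marti and Wenger \cite{BMW} represented the fundamental class of a closed, oriented manifold by an integral current in the sense of Ambrosio--Kirchheim \cite{AK}, assuming only that the metric is linearly locally contractible and has finite Hausdorff measure. Marti \cite{Marti} extended this to manifolds with boundary and to non-orientable manifolds. Here we prove these theorems by more elementary means.

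A \emph{metric $n$-manifold} is a metric space $X$ homeomorphic to a compact, connected, smooth $n$-manifold $M$. We fix a Riemannian metric on $M$. We write $\partial X$ for the possibly empty manifold boundary of $X$ and put $X^\circ=X\setminus\partial X$. The groups of integer rectifiable and of integral $n$-currents in $X$ are denoted by $\cI_n(X)$ and $\bI_n(X)$.

\begin{definition}\label{def:class}
Let $X$ and $M$ be oriented. A current $T\in\cI_n(X)$ with $\partial T=0$ in $X^\circ$ is a metric fundamental class of $X$ if
\begin{itemize}
\item[(a)] $\varphi_\#T=\deg(\varphi)\cdot\bb M$ for all Lipschitz maps $\varphi\colon(X,\partial X)\to(M,\partial M)$;
\item[(b)] $\norm T\le C\Ha^n$ for some $C>0$.
\end{itemize}
\end{definition}

\subsection{Statement of main results}

Following \cite{Marti}, we call $X$ \emph{$(\lambda,R)$-linearly locally contractible around $x_0$} if $B(x,r)$ is contractible within $B(x,\lambda r)$ for all $x\in B(x_0,R)$ and $0<r<R$. If $\Ha^n$-almost every $x_0$ has this property for some $\lambda\ge1$ and $R>0$, which may depend on $x_0$, then $X$ is \emph{almost everywhere linearly locally contractible}. This includes all linearly locally contractible spaces. Our standing hypothesis is:
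\begin{equation}\label{hyp}\tag{$*$}
\parbox{0.85\textwidth}{$X$ is an almost everywhere linearly locally contractible metric $n$-manifold with $\Ha^n(X)<\infty$ and $\Ha^n(\partial X)=0$.}
\end{equation}

\begin{theorem}\label{thm:orient}
Suppose that $X$ satisfies \eqref{hyp} and is oriented. Then $X$ has a metric fundamental class $T$ with
\[C^{-1}\Ha^n\le\norm T\le C\Ha^n,\]
where $C$ depends only on $n$. Every $S\in\cI_n(X)$ with $\spt(\partial S)\subset\partial X$ is an integer multiple of $T$.
\end{theorem}

In the non-orientable case one works modulo $2$; the terminology is recalled in Section \ref{sec:currents}.

\begin{definition}\label{def:class2}
A current $T\in\cI_n(X)$ with $\partial T=0\bmod2$ in $X^\circ$ is a metric fundamental class modulo $2$ of $X$ if
\[\varphi_\#T=\deg(\varphi,\Z/2\Z)\cdot\bb M\mod 2\]
for all Lipschitz maps $\varphi\colon(X,\partial X)\to(M,\partial M)$.
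\end{definition}

\begin{theorem}\label{thm:nonorient}
Suppose that $X$ satisfies \eqref{hyp} and is non-orientable. Then $X$ has a metric fundamental class $T$ modulo $2$ with
\[C^{-1}\Ha^n\le\norm T_2=\norm T\le C\Ha^n,\]
where $C$ depends only on $n$. If $S\in\bI_n(X)$ and $\spt_2(\partial S)\subset\partial X$, or if $S\in\cI_n(X)$ and $\partial S=0\bmod2$, then $S=kT\bmod2$ for some $k\in\{0,1\}$. If $X$ is closed, then $T$ can be chosen in $\bI_n(X)$.
\end{theorem}

These are \cite[Theorems 1.2 and 1.4]{Marti}, under the almost everywhere hypothesis with which they are proved there. The separate results of \cite{Marti} on Nagata dimension, surfaces and relative isoperimetric inequalities are not treated here. The next statement is a corollary in \cite{Marti}. We prove it first, without currents.

\begin{theorem}\label{thm:rect}
If $X$ satisfies \eqref{hyp}, then $X$ is $n$-rectifiable.
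\end{theorem}

The earlier proofs build a current on the rectifiable part of $X$ and need Bate's perturbation theorem \cite{Bate} to show that it is a cycle. This is so in \cite{BMW,Marti} and also in the recent local construction of Cavallucci--Marti--Mondino--Perales \cite{CMMP}. In \cite{BMW,Marti}, the lower mass bound then comes from minimal fillings and Wenger's isoperimetric inequality \cite{Wenger}. The non-orientable case in \cite{Marti} uses, in addition, a theorem of Bate--Tak\'a\v c \cite{BT} and the deformation theorem modulo $2$. We need none of these results, and we do not pass to the double or to a covering of $X$. Besides the foundations of metric currents, we quote only textbook measure theory and topology.

\subsection{Structure of the article}

Section \ref{sec:prelim} contains the key step, Lemma \ref{lem:key}: over almost every value, a Lipschitz map $X\to\R^n$ has local degree zero on the purely unrectifiable part of $X$. Its maximal function argument is modelled on the slicing criterion for rectifiability in \cite[Sections 7 and 8]{AK}, with the degree in place of a current. David--Le Donne \cite{DL} related stable values to rectifiability by means of Bate's theorem. In the same section we reproduce Papasoglu's proof \cite{Pap} of the inequality between Urysohn width and volume \cite{Guth,LLNR}. Section \ref{sec:currents} recalls what we need about currents.

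In Section \ref{sec:llc} we prove Theorem \ref{thm:rect}. Near a density point of the unrectifiable part, Lemma \ref{lem:key} allows us to remove all $n$-fold intersections from a family of small spheres. This gives a fine cover of multiplicity $n$, which linear local contractibility forbids.

Sections \ref{sec:orient} and \ref{sec:nonorient} contain the proofs of Theorems \ref{thm:orient} and \ref{thm:nonorient}. The idea of orienting bi-Lipschitz charts by local degrees, and the computation of push-forwards of the resulting current, are from \cite{BMW}; our signs are defined as in \cite{CMMP}. Uniqueness follows in both cases from a single lemma, which compares the multiplicities at two points through a map with exactly two zeros.

\section{Preliminaries}\label{sec:prelim}

From now on $X$ is a metric $n$-manifold with $\Ha^n(X)<\infty$, and $C$ denotes varying constants that depend only on the dimension.

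\subsection{Metric notions}

We write $B(x,r)$, $\bar B(x,r)$ and $S(x,r)$ for the sets where $d(x,\cdot)<r$, $\le r$ and $=r$, and $N_r(A)$ for the open $r$-neighborhood of $A$. If $Y$ is a compact metric space, $\pi\colon Y\to\R^m$ is Lipschitz, $A\subset Y$ and $k\geq m$, then Eilenberg's inequality \cite[2.10.25]{Fed} states that
\begin{equation}\label{eq:eilenberg}
\int^*\Ha^{k-m}(A\cap\pi^{-1}(y))\,dy\le C\Lip(\pi)^m\Ha^k(A).
\end{equation}
In particular, almost all fibers of a Lipschitz map $X\to\R^n$ are finite. If $P\subset X$ is Borel, then by \cite[2.10.19]{Fed} almost every $x\in P$ satisfies
\begin{equation}\label{eq:density}
\Ha^n(B(x,r))=O(r^n)\quad\text{and}\quad\Ha^n(B(x,r)\setminus P)=o(r^n)\qquad(r\to0).
\end{equation}
Non-empty open subsets of $X$ have topological dimension $n$ and therefore positive $\Ha^n$-measure \cite[Chapter VII]{HW}.

For a compact metric space $Y$, let $w_k(Y)$ be the infimum of all $\delta>0$ such that $Y$ has a finite open cover by sets of diameter at most $\delta$ with multiplicity at most $k$. Closed covers give the same number. Indeed, a finite open cover can be shrunk to a closed one, and passing to small neighborhoods does not change the multiplicity of a finite family of compact sets.

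\begin{lemma}[\cite{Guth,LLNR,Pap}]\label{lem:width}
For each integer $k\ge0$ there is $c_k>0$ with the following property. If $Y$ is compact, $R>0$ and $\Ha^k(B(y,R))<c_kR^k$ for all $y\in Y$, then $w_k(Y)\le2R$.
\end{lemma}

\begin{proof}
For $k=0$ take $c_0=1$; then $Y$ is empty. Let $k\ge1$ and put $b=\frac12c_{k-1}(R/2)^{k-1}$. If $c_k$ is small enough, then \eqref{eq:eilenberg} gives, for every $y\in Y$, a radius $t_y\in(R/2,R)$ with $\Ha^{k-1}(S(y,t_y))\le b$.

Call a closed set $Z\subset Y$ \emph{separating} if $Y\setminus Z$ is a finite disjoint union of open sets of diameter at most $2R$. If finitely many balls $B(y,t_y)$ cover $Y$, then the union of the corresponding spheres is separating. Hence the infimum $a$ of $\Ha^{k-1}(Z)$ over all separating sets is finite. Fix a separating set $Z$ with $\Ha^{k-1}(Z)<a+b$. For each $y$, the set $(Z\setminus B(y,t_y))\cup S(y,t_y)$ is also separating, so its measure is at least $a$. Therefore
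\[\Ha^{k-1}(Z\cap B(y,R/2))<2b=c_{k-1}(R/2)^{k-1}.\]
By induction $w_{k-1}(Z)\le R$. Thus $Z$ is covered by finitely many open subsets of $Y$ of diameter at most $2R$, with multiplicity at most $k-1$. Adding the pieces of $Y\setminus Z$ gives the required cover of $Y$.
\end{proof}

\subsection{Orientation and degree}

A \emph{coordinate ball} is an open set that corresponds, in a topological chart of $X^\circ$, to a round ball whose closure lies in the range of the chart. We fix a countable base $\cU$ of $X^\circ$ consisting of coordinate balls. A \emph{Borel orientation} $o$ is a choice of generators $o_x\in H_n(X,X\setminus x)$, $x\in X^\circ$, that differs on each coordinate ball from a continuous choice by a Borel sign. Borel orientations always exist, and we may take $o$ continuous on any given coordinate ball.

We recall the properties of the degree; see \cite[Chapter VIII]{Dold}. Let $\pi\colon X\to\R^n$ be continuous. If $x\in X^\circ$ is isolated in its fiber, then the local degree $\deg(\pi,x)\in\Z$ is defined, and it changes sign with $o_x$. If $U$ is open, $\bar U\subset X^\circ$ and $o$ is continuous on $U$, then $\deg(\pi,U,y)$ is a locally constant function of $y\in\R^n\setminus\pi(\partial U)$ and vanishes off $\pi(U)$. It equals the sum of the local degrees over $U\cap\pi^{-1}(y)$ if this set is finite. Similarly, for $\varphi\colon(X,\partial X)\to(M,\partial M)$, the local degrees over an interior point with finite preimage add up to $\deg(\varphi)$ if $X$ and $M$ are oriented. Modulo $2$ they always add up to $\deg(\varphi,\Z/2\Z)$.

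By Hopf's theorem \cite[Chapter 5, \S1]{Hirsch}, a continuous map from the boundary of a compact, connected, smooth domain in $\R^n$, $n\ge2$, to $\R^n\setminus\{0\}$ extends over the domain if its total winding number is zero. We use two consequences, both of which are obvious for $n=1$.
\begin{itemize}
\item[(H1)] Let $\deg(\pi,x)=0$, and let $D$ be a closed coordinate ball around $x$ containing no other point of the fiber. Then $\pi$ can be changed in $\inte D$, by at most $2\diam\pi(D)$, to a continuous map that omits the value $\pi(x)$ on $D$.
\item[(H2)] Let $W$ be an oriented coordinate ball and let $D_0,D_1\subset W$ be disjoint closed balls in its chart. Suppose that $\pi_j\colon D_j\to\R^n$ is continuous and has a single zero, which is interior and has local degree $(-1)^j$. Then there is a continuous $h\colon X\to\R^n$ that equals $\pi_j$ on $D_j$, has no other zeros, and is constant outside a compact subset of $W$.
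\end{itemize}

\subsection{Rectifiability}

A set is \emph{$n$-rectifiable} if it is covered, up to an $\Ha^n$-null set, by countably many Lipschitz images of subsets of $\R^n$. It is \emph{purely $n$-unrectifiable} if it meets every such image in a null set. Since $\Ha^n(X)<\infty$, there is a purely $n$-unrectifiable Borel set $P\subset X^\circ$ such that $X^\circ\setminus P$ is $n$-rectifiable.

\begin{lemma}\label{lem:key}
Let $P\subset X^\circ$ be purely $n$-unrectifiable and let $\pi\colon X\to\R^n$ be Lipschitz. For almost every $y\in\R^n$, the fiber $\pi^{-1}(y)$ is finite and $\deg(\pi,x)=0$ for all $x\in P\cap\pi^{-1}(y)$.
\end{lemma}

\begin{proof}
We may assume that $\Lip(\pi)\le1$. Let $\nu=\pi_\#\Ha^n$. For $U\in\cU$ and $k\in\N$, let $A=A_{U,k}$ be the set of all $y\in\R^n$ such that
\begin{itemize}
\item $\bar U\cap\pi^{-1}(y)$ is a single point $g(y)$, with $g(y)\in U$ and $\deg(\pi,g(y))\ne0$;
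\item $\bar B(y,1/k)\cap\pi(\partial U)=\emptyset$;
\item $\nu(\bar B(y,s))\le ks^n$ for all $s>0$.
\end{itemize}
We claim that $g\colon A\to X$ is Lipschitz. Then $P\cap g(A)$ is null, and so is its image under $\pi$. This proves the lemma. Indeed, almost every $y$ has a finite fiber and satisfies $\sup_s s^{-n}\nu(\bar B(y,s))<\infty$. If the conclusion fails for such a $y$, then $y$ lies in one of the countably many sets $\pi(P\cap g(A))$.

Let $y,y'\in A$ with $0<\rho=|y-y'|\le1/k$. Put $f=d(g(y),\cdot)$ and $\delta=f(g(y'))$. Since $X$ is bounded, it suffices to show that $\delta\le Ck\rho$. Orient $U$. For $0<t<\delta$, the set $U_t=U\cap\{f<t\}$ satisfies
\[\deg(\pi,U_t,y)\ne0=\deg(\pi,U_t,y').\]
Hence, for every $z\in B(y,\rho)$, the path $[y,z]\cup[z,y']$ meets $\pi(\partial U_t)$ in a point other than $y$ and $y'$. The path misses $\pi(\partial U)$, so this point is the image of a point where $f=t$. In other words,
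\begin{equation}\label{eq:shadow}
(0,\delta)\times B(y,\rho)\subset\Gamma_y\cup\Gamma_{y'},
\end{equation}
where
\[\Gamma_w=\{(f(x),z):x\in X,\ z\in B(w,2\rho),\ \pi(x)\in[w,z]\setminus\{w\}\}.\]

Fix $w\in\{y,y'\}$ and let $X_s=\{x:s/2<|\pi(x)-w|\le s\}$ for $s=2\rho,\rho,\rho/2,\dots$. Let $D\subset X_s$ have diameter $\eta$. Then $f(D)$ has diameter at most $\eta$, and the directions from $w$ to $\pi(D)$ form a subset of the unit sphere of diameter at most $4\eta/s$. Thus the points $x\in D$ contribute to $\Gamma_w$ a set of measure at most $C\eta\rho^n(\eta/s)^{n-1}$. Summing over almost optimal covers of $X_s$, and then over $s$, we obtain
\[\leb^{n+1}(\Gamma_w)\le C\rho^n\sum_ss^{1-n}\Ha^n(X_s)\le Ck\rho^n\sum_ss\le Ck\rho^{n+1}.\]
Now \eqref{eq:shadow} gives $\delta\le Ck\rho$.
\end{proof}

\section{Metric currents}\label{sec:currents}

\subsection{Integer rectifiable currents}

We use the notation of \cite{AK}. For $u\in L^1(\R^k)$, the current $\bb u$ with multiplicity $u$ is given by $\bb u(f,\pi)=\int uf\det D\pi$. The elements of $\cI_k(X)$ are the sums $S=\sum_ig_{i\#}\bb{\theta_i}$, convergent in mass, where the $g_i\colon K_i\to X$ are bi-Lipschitz maps on compact subsets of $\R^k$ with disjoint images and $\theta_i\in L^1(K_i,\Z)$. By \cite[Lemma 9.2 and Theorem 9.5]{AK}, on $g_i(K_i)$ we have
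\begin{equation}\label{eq:mass}
C^{-1}|\theta_i\circ g_i^{-1}|\,\Ha^k\le\norm{g_{i\#}\bb{\theta_i}}\le C|\theta_i\circ g_i^{-1}|\,\Ha^k.
\end{equation}
The restriction of a normal current to the sublevel set $\{f<t\}$ of a Lipschitz function is normal for almost every $t$ \cite[Section 5]{AK}. If $S\in\cI_k(X)$ is normal, that is, $S\in\bI_k(X)$, then $\partial S\in\cI_{k-1}(X)$ \cite[Theorem 8.6]{AK}.

An identity between currents holds \emph{in} an open set $G$ if it holds for all $(f,\pi)$ with $\spt f\subset G$. Thus $\spt(\partial S)\subset\partial X$ means that $\partial S=0$ in $X^\circ$.

\subsection{Flat currents modulo 2}

We follow \cite{AKatz}. A flat $k$-current is a sum $R+\partial V$ with $R\in\cI_k$ and $V\in\cI_{k+1}$. For a flat current $Z$, let $\cF_2(Z)$ be the infimum of $\bM(R)+\bM(V)$ over all decompositions $Z=R+\partial V+2Q$ with $R,V$ as before and $Q$ flat. We write $Z=0\bmod2$ if $\cF_2(Z)=0$. This property is preserved by Lipschitz push-forwards. We say that $\partial T=0\bmod2$ \emph{in $X^\circ$} if, in a neighborhood of each compact subset of $X^\circ$, the boundary $\partial T$ agrees with a flat current that vanishes modulo $2$. For closed $X$ this just means $\partial T=0\bmod2$.

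The \emph{reduction} of $S\in\cI_k(X)$ is obtained by replacing each $\theta_i$ by its parity. Its mass measure is $\norm S_2$ and its support is $\spt_2S$. This agrees with the definition by relaxation, by \cite[Theorem 10.5]{AKatz} applied in the closed convex hull of $X$ in $\ell^\infty$. For non-orientable $M$, the current $\bb M$ is integration with respect to any Borel orientation; it is well defined modulo $2$.

We recall the constancy theorem in the form we need.

\begin{lemma}\label{lem:constancy}
Let $Z=\bb u\in\cI_n(\R^n)$ have compact support.
\begin{enumerate}
\item If $\partial Z=0$ in the complement of a point, then $u=0$ almost everywhere.
\item If $n\ge2$ and $\partial Z=0\bmod2$, then $u$ is even almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the distributional gradient of $u$ vanishes in the complement of the point, and each component of this complement is unbounded. For (2), write $\partial Z=R+\partial V+2(R'+\partial V')$ with integer rectifiable currents and $\bM(R)+\bM(V)<\epsilon$. After a nearest point projection, all of them lie in a fixed ball of radius $\rho$ containing $\spt Z$. By (1), $Z-V-2V'$ is the cone, with vertex at the center, over its boundary $R+2R'$. The cone over $R$ has mass at most $C\rho\epsilon$. Hence $u$ is even outside a set of measure at most $C(1+\rho)\epsilon$, and $\epsilon>0$ is arbitrary.
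\end{proof}

\section{Linear local contractibility}\label{sec:llc}

Linear local contractibility enters only through the following standard extension lemma; compare \cite[Section 5]{Semmes}.

\begin{lemma}\label{lem:ext}
Let $X$ be $(\lambda,R)$-linearly locally contractible around $x_0$. There is $\Lambda=\Lambda(\lambda,n)\ge1$ with the following property. Let $L$ be a finite polyhedral complex of dimension at most $n+1$, and let $L_0$ be a subcomplex containing all vertices. Let $f\colon L_0\to X$ be continuous and map the vertices into $B(x_0,R)$. If $0<\delta<R/\Lambda$ and $\diam f(\sigma\cap L_0)\le\delta$ for all cells $\sigma$, then $f$ extends continuously to $L$ with $\diam f(\sigma)\le\Lambda\delta$ for all cells $\sigma$.
\end{lemma}

\begin{proof}
Put $\Lambda_0=1$, $\Lambda_k=2\lambda(\Lambda_{k-1}+2)$ and $\Lambda=\Lambda_{n+1}$. Suppose that $f$ has been extended to the $(k-1)$-skeleton with bound $\Lambda_{k-1}\delta$. If $\sigma\not\subset L_0$ is a $k$-cell with a vertex $v$, then $f(\partial\sigma)\subset B(f(v),(\Lambda_{k-1}+2)\delta)$. Contracting this ball extends $f$ to $\sigma$ with bound $\Lambda_k\delta$.
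\end{proof}

\subsection{Linear local contractibility and rectifiability}

We first show that small balls are wide. The volume bound that results is a local version of the one in \cite[Corollary 1.2]{BMW}.

\begin{lemma}\label{lem:wide}
Let $X$ be $(\lambda,R)$-linearly locally contractible around $x_0\in X^\circ$. There are $\epsilon,c,r_0\in(0,1)$ such that, for all $x\in B(x_0,r_0)$ and $0<r<r_0$,
\[w_n(\bar B(x,r))\ge\epsilon r\quad\text{and}\quad\Ha^n(\bar B(x,r))\ge cr^n.\]
\end{lemma}

\begin{proof}
The second inequality follows from the first and Lemma \ref{lem:width}, applied with radius $\epsilon r/3$. Let $\epsilon=1/(6\Lambda^2)$, and take $r_0<R/2$ so small that $B(x_0,2r_0)$ lies in a coordinate ball. Suppose that $\bar B(x,r)$ has a finite cover of multiplicity at most $n$ by non-empty relatively open sets $V_i$ of diameter at most $\delta=\epsilon r$. Its nerve $\mathcal N$ has dimension less than $n$. Choose points $p_i\in V_i$. By Lemma \ref{lem:ext}, there is a continuous $\psi\colon\mathcal N\to X$ that sends the vertex $i$ to $p_i$ and sends simplices to sets of diameter at most $2\Lambda\delta$.

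Let $D\subset B(x,r)$ be a finite union of grid cubes in the chart, with $\bar B(x,r/2)\subset\inte D$. Triangulate $D$ so finely that the closed star of each vertex $v$ lies in some $V_{i(v)}$. Then $v\mapsto i(v)$ defines a simplicial map $\phi\colon D\to\mathcal N$. For every simplex $\tau$ of $D$, the set $\tau\cup\psi(\phi(\tau))$ has diameter at most $3\Lambda\delta$. Lemma \ref{lem:ext}, applied to $D\times[0,1]$, gives a homotopy from the inclusion of $D$ to $\psi\circ\phi$ that moves points by at most $3\Lambda^2\delta=r/2$. It is therefore a homotopy of maps $(D,\partial D)\to(X,X\setminus x)$. The inclusion is non-zero on $H_n$. However, $\psi\circ\phi$ factors through the pair $(\mathcal N,\phi(\partial D))$, whose $n$-th homology vanishes. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rect}]
Suppose that $P\subset X^\circ$ is a purely $n$-unrectifiable Borel set of positive measure. Choose $x\in P$ that satisfies \eqref{eq:density} and around which $X$ is linearly locally contractible. Let $\epsilon$ be given by Lemma \ref{lem:wide} for $x_0=x$. Let $r>0$ be small, put $s=\epsilon r/5$, and choose a maximal $s$-separated set $\{x_1,\dots,x_\ell\}$ in $\bar B(x,r)$. The balls $\bar B(x_i,s/3)$ are disjoint and lie in $B(x,2r)$. By Lemma \ref{lem:wide} and \eqref{eq:density}, the number $\ell$ is bounded independently of $r$.

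Put $f_i=d(x_i,\cdot)$, and $f_I=(f_i)_{i\in I}$ for $I\subset\{1,\dots,\ell\}$. If $r$ is small enough, then there is $t\in(s,2s)^\ell$ such that
\begin{enumerate}
\item for $|I|=n$, the set $f_I^{-1}(t_I)$ is finite and $f_I$ has local degree zero at each of its points;
\item for $|I|=n+1$, the set $f_I^{-1}(t_I)$ is empty.
\end{enumerate}
Indeed, (2) holds for almost every $t$ because $\Ha^{n+1}(X)=0$. For $|I|=n$, the set $f_I^{-1}(t_I)$ lies in $B(x,2r)$, and
\[\leb^n\big(f_I(B(x,2r)\setminus P)\big)=o(s^n)\]
by \eqref{eq:density}. As $\ell$ is bounded, at least half of all $t$ satisfy $f_I^{-1}(t_I)\subset P$ for every such $I$. By Lemma \ref{lem:key}, almost all of these satisfy (1).

Let $p\in f_I^{-1}(t_I)$ with $|I|=n$. By (2), we have $f_j\ne t_j$ near $p$ for all $j\notin I$. Apply (H1) to $f_I$ in a small ball around $p$, and do so for each of the finitely many such points, using disjoint balls. We obtain continuous functions $u_i$, arbitrarily close to the $f_i$, such that no point satisfies $n$ of the equations $u_i=t_i$. In particular, we may assume that
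\[B(x_i,s)\subset\{u_i\le t_i\}\subset B(x_i,2s).\]
The closed sets
\[V_i=\{u_i\le t_i\}\cap\bigcap_{j<i}\{u_j\ge t_j\}\]
cover $\bar B(x,r)$ and have diameter at most $4s$. On $V_i\cap V_j$ with $i<j$ we have $u_i=t_i$, so no point lies in $n+1$ of them. Hence $w_n(\bar B(x,r))\le4s<\epsilon r$, contrary to Lemma \ref{lem:wide}.
\end{proof}

\subsection{Linear local contractibility and degree}

For the rest of the article we assume \eqref{hyp}. Local degrees refer to a Borel orientation $o$. The next lemma is a variant of the degree computations in \cite[Section 5]{BMW} and \cite[Section 4]{Marti}.

\begin{lemma}\label{lem:sign}
Let $K\subset\R^n$ be compact, let $g\colon K\to X^\circ$ be bi-Lipschitz, and let $\xi\colon X\to\R^n$ be a Lipschitz extension of $g^{-1}$. Then $\theta(z)=\deg(\xi,g(z))$ is measurable and equals $\pm1$ for almost all $z\in K$. If $\pi\colon X\to\R^n$ is Lipschitz, then
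\[\deg(\pi,g(z))=\theta(z)\sgn\det D(\pi\circ g)(z)\]
for almost all $z\in K$ such that the determinant is non-zero and $g(z)$ is isolated in its $\pi$-fiber.
\end{lemma}

\begin{proof}
Almost every $z\in K$ has a finite $\xi$-fiber, and hence lies in one of the Borel sets
\[\{z\in g^{-1}(U):\bar U\cap\xi^{-1}(z)=\{g(z)\}\},\qquad U\in\cU.\]
On such a set, $\theta$ equals $\deg(\xi,U,\cdot)$, computed for a continuous orientation of $U$, times a Borel sign. Thus $\theta$ is measurable.

Let $z$ be a density point of $K$ with finite $\xi$-fiber such that $X$ is linearly locally contractible around $x=g(z)$. Choose $\eta=\eta(r)>0$ with $\eta=o(r)$ such that the sphere $S(z,r)$ lies in $N_\eta(K)$. Triangulate this sphere with mesh at most $\eta$, and send each vertex $v$ to $g(v')$, where $v'\in K$ is nearest to $v$. For small $r$, Lemma \ref{lem:ext} extends this to a continuous map $\sigma_r\colon S(z,r)\to X$ such that $d(\sigma_r(w),g(v'))=O(\eta)$ whenever $w$ lies in a simplex with vertex $v$. Note that then $|w-v'|\le2\eta$.

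Suppose that $x$ is isolated in its $\pi$-fiber and that $\pi\circ g$ has an invertible derivative $A$ at $z$. Uniformly in $w\in S(z,r)$, we have
\[\pi(\sigma_r(w))=\pi(x)+A(w-z)+o(r).\]
For small $r$, the map $\pi\circ\sigma_r$ therefore omits $\pi(x)$ and has winding number $\sgn\det A$ around it. So $\sigma_r$ omits $x$. Let $\omega_r\in\Z$ be its winding number around $x$ in a chart compatible with $o_x$. Since the image of $\sigma_r$ shrinks to $x$, for small $r$ we get
\[\deg(\pi,x)\cdot\omega_r=\sgn\det A.\]
The choice $\pi=\xi$ gives $\theta(z)=\omega_r=\pm1$, and the lemma follows.
\end{proof}

\section{Orientable manifolds}\label{sec:orient}

Orientability is not needed until the proof of Theorem \ref{thm:orient} at the end of this section. By Theorem \ref{thm:rect} and \cite[Lemma 4.1]{AK}, there are bi-Lipschitz maps $g_i\colon K_i\to X^\circ$, defined on compact subsets of $\R^n$, whose images are disjoint and cover almost all of $X$. Let $\xi_i$ and $\theta_i$ be as in Lemma \ref{lem:sign}, and define
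\[T=T_o=\sum_ig_{i\#}\bb{\theta_i}.\]
By \eqref{eq:mass}, the sum converges in mass, $T\in\cI_n(X)$, and
\begin{equation}\label{eq:bounds}
C^{-1}\Ha^n\le\norm T_2=\norm T\le C\Ha^n.
\end{equation}
Reversing $o$ on a Borel set changes the sign of $T$ on that set. Every $S\in\cI_n(X)$ has the form $T\on m$ for an integrable Borel function $m\colon X\to\Z$. This is because $\norm S\ll\Ha^n$ and each $\xi_{i\#}(S\on g_i(K_i))$ is given by an integer-valued multiplicity.

\begin{proposition}\label{prop:T}
The current $T$ has the following properties.
\begin{enumerate}
\item If $\pi\colon X\to\R^n$ is Lipschitz and $m\colon X\to\Z$ is Borel and integrable, then $\pi_\#(T\on m)$ has multiplicity $\sum_{x\in\pi^{-1}(y)}m(x)\deg(\pi,x)$ at almost every $y$.
\item If $o$ is continuous on an open set $W\subset X^\circ$, then $\partial T=0$ in $W$.
\item If $\varphi\colon(X,\partial X)\to(M,\partial M)$ is Lipschitz, then
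\[\varphi_\#T=\deg(\varphi,\Z/2\Z)\cdot\bb M\mod2.\]
If $X$ and $M$ are oriented and $o$ is the orientation of $X$, then $\varphi_\#T=\deg(\varphi)\cdot\bb M$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By the area formula, the multiplicity at almost every $y$ is
\[\sum_i\ \sum_{z\in(\pi\circ g_i)^{-1}(y)}m(g_i(z))\,\theta_i(z)\sgn\det D(\pi\circ g_i)(z).\]
Null sets and critical sets have null images. Hence, for almost every $y$, the fiber $\pi^{-1}(y)$ is finite and consists of points $g_i(z)$ at which the formula of Lemma \ref{lem:sign} holds.

(2) Let $\pi=(f,\pi_1,\dots,\pi_{n-1})$ be Lipschitz with $\spt f\subset W$. Choose an open set $U\supset\spt f$ with $\bar U\subset W$. Then $\pi(X\setminus U)$ lies in the hyperplane $\{y_1=0\}$. The two complementary half-spaces are connected and unbounded, so $\deg(\pi,U,\cdot)$ vanishes on them. By (1) we have $\pi_\#T=0$, and thus $\partial T(f,\pi_1,\dots,\pi_{n-1})=T(1,\pi)=0$.

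(3) Let $\psi\colon V\to\R^n$ be a bi-Lipschitz chart of $M\setminus\partial M$, positively oriented if $M$ is oriented. Apply (1) to the indicator function of $\varphi^{-1}(V)$ and a Lipschitz extension of $\psi\circ\varphi$. In this chart, the multiplicity of $\varphi_\#T$ at almost every $q\in V$ is the sum of the local degrees of $\varphi$ over $q$. This sum is $\deg(\varphi,\Z/2\Z)$ modulo $2$, and it is $\deg(\varphi)$ in the oriented case. Since $\Ha^n(\partial M)=0$, the claim follows.
\end{proof}

The next lemma gives uniqueness in both main theorems.

\begin{lemma}\label{lem:unique}
Let $p\in\{0,2\}$ and $S=T\on m\in\cI_n(X)$. Suppose that the multiplicity of $h_\#S$ lies in $p\Z$ almost everywhere, for every Lipschitz map $h\colon X\to\R^n$ that is constant on $\partial X$. If $p=0$, suppose also that $o$ is continuous. Then there is $k\in\Z$ such that $m-k\in p\Z$ almost everywhere.
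\end{lemma}

\begin{proof}
The set $X^\circ$ is connected and its non-empty open subsets have positive measure. So it suffices to prove the assertion on a coordinate ball $W$. The parity of $m$ does not depend on $o$, so we may assume in both cases that $o$ is continuous on $W$.

For $U\in\cU$, the multiplicity of $\xi_{i\#}(S\on U)$ is the function
\[y\mapsto\sum_{x\in U\cap\xi_i^{-1}(y)}m(x)\deg(\xi_i,x).\]
Call $g_i(z)$ \emph{good} if $\xi_i^{-1}(z)$ is finite, $\theta_i(z)=\pm1$, and $z$ is a Lebesgue point of this function for every $U\in\cU$. Almost every point of $X$ is good.

Let $x_0,x_1\in W$ be distinct good points. Composing the corresponding maps $\xi_i$ with isometries of $\R^n$, we obtain Lipschitz maps $\pi_j$ with $\pi_j(x_j)=0$ and $\deg(\pi_j,x_j)=(-1)^j$. Choose disjoint closed balls $D_j\subset W$ around $x_j$ in which $\pi_j$ has no other zero. Choose $U_j\in\cU$ with $x_j\in U_j$ and $\bar U_j\subset\inte D_j$. Then the multiplicity $u_j$ of $\pi_{j\#}(S\on U_j)$ has the Lebesgue value $(-1)^jm(x_j)$ at $0$.

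Let $h$ be given by (H2). It is Lipschitz near the compact set $F=\bar U_0\cup\bar U_1\cup(X\setminus W)$ and bounded away from $0$ outside $U_0\cup U_1$. Replace $h$ by $\chi h+(1-\chi)h'$, where $\chi$ is a Lipschitz cut-off that equals $1$ on $F$ and is supported near $F$, and $h'$ is a close Lipschitz approximation of $h$. Now $h$ is Lipschitz, unchanged on $F$, and still bounded away from $0$ outside $U_0\cup U_1$. Near $0$, the multiplicity of $h_\#S$ is therefore $u_0+u_1$. It lies in $p\Z$ almost everywhere, and hence so does its Lebesgue value $m(x_0)-m(x_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orient}]
Let $o$ be the orientation of $X$. By \eqref{eq:bounds} and Proposition \ref{prop:T}, the current $T$ is a metric fundamental class with the stated bounds. Let $S\in\cI_n(X)$ with $\spt(\partial S)\subset\partial X$, and let $h\colon X\to\R^n$ be Lipschitz and constant on $\partial X$. Then $\partial h_\#S=0$ in the complement of a point, so $h_\#S=0$ by Lemma \ref{lem:constancy}. Lemma \ref{lem:unique} with $p=0$ gives $S=kT$.
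\end{proof}

\section{Non-orientable manifolds}\label{sec:nonorient}

Let $o$ be any Borel orientation and let $T=T_o$. It remains to show that the boundary of $T$ is even. The reason is that, where two opposite local orientations meet, both sides contribute the same boundary.

\begin{lemma}\label{lem:even}
For every compact set $F\subset X^\circ$ there is a flat current $Q$ in $X$ such that $\partial T=2Q$ in a neighborhood of $F$. If $X$ is closed, then $T\in\bI_n(X)$ for a suitable choice of $o$.
\end{lemma}

\begin{proof}
Cover $F$ by compact sets $F_1,\dots,F_\ell$ such that, for some $\eta>0$, each $N_{2\eta}(F_j)$ lies in a coordinate ball $W_j$. Let $T_j$ be the current associated with a Borel orientation $o_j$ that is continuous on $W_j$. Let $\chi_j$ be a Lipschitz function with support in $W_j$ that equals $1$ on $N_\eta(F_j)$. By Proposition \ref{prop:T}(2) and the product rule, $T_j\on\chi_j$ is normal. For $0<t<\eta$, put
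\[G_0=\emptyset,\qquad G_j=N_t(F_1\cup\dots\cup F_j),\qquad A_j=G_j\setminus G_{j-1}\subset N_t(F_j).\]
For almost every $t$, the currents
\[S_j=T_j\on A_j=(T_j\on\chi_j)\on G_j-(T_j\on\chi_j)\on G_{j-1}\]
are normal, and hence integral. Fix such a $t$, and let $G=G_\ell$ and $T'=\sum_jS_j\in\bI_n(X)$.

Since $\bar A_j\subset W_j$, every point of $G$ lies in a coordinate ball $W\subset G$ such that $W\subset W_j$ whenever $W$ meets $A_j$. Fix one such index $i$. For each such $j$, we have $o_j=o_i$ on all of $W$ or $o_j=-o_i$ on all of $W$. Let $J$ be the set of indices of the second kind. Then, in $W$,
\[T'=T_i+2\sum_{j\in J}S_j,\qquad\text{and so}\qquad\partial T'=2\sum_{j\in J}\partial S_j.\]
Thus the integer rectifiable current $\partial T'$ has even multiplicity in $G$. That is, $\partial T'=2R$ in $G$ for some $R\in\cI_{n-1}(X)$. On $G$, the currents $T$ and $T'$ differ only by a Borel sign, so $T=T'+2V$ in $G$ for some $V\in\cI_n(X)$. Hence $\partial T=2(R+\partial V)$ in $G$.

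If $X$ is closed, take $F=X$. Then $T'=T_o$ for the Borel orientation $o$ that equals $o_j$ on $A_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonorient}]
By \eqref{eq:bounds}, Proposition \ref{prop:T}(3) and Lemma \ref{lem:even}, the current $T$ is a metric fundamental class modulo $2$ with the stated bounds, and it can be chosen integral if $X$ is closed.

For uniqueness, note that $n\ge2$ because $X$ is non-orientable. Let $h\colon X\to\R^n$ be Lipschitz and constant on $\partial X$. If $S\in\cI_n(X)$ and $\partial S=0\bmod2$, then $\partial h_\#S=0\bmod2$. If $S\in\bI_n(X)$ and $\spt_2(\partial S)\subset\partial X$, write $\partial S=R+2R'$, where $R$ is the reduction of $\partial S$. The current $R$ has positive dimension and $h$ is constant on its support. Thus $h_\#R=0$, and again $\partial h_\#S=0\bmod2$. In both cases $h_\#S$ has even multiplicity by Lemma \ref{lem:constancy}. Lemma \ref{lem:unique} with $p=2$ gives $k\in\{0,1\}$ such that $S-kT\in2\,\cI_n(X)$.
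\end{proof}

\end{document}
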